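\documentclass[12pt,a4paper,leqno]{article}

\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\mes}{mes}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\One}{\mathbf1}
\newcommand{\ot}{\otimes}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Non-Isomorphic Product Systems\\ via Branching and Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
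\maketitle

\begin{abstract}
Tsirelson's theorem, that types $II_0$ (symmetric or not) and $III$
each contain a continuum of isomorphism classes of product systems, is
proved by elementary means: a branching random walk, two-state Markov
chains, and the fact that $\{0,1,3\}$ has six sums but seven
differences.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\hfill\parbox{9cm}{%
\dots in the context of product systems, \emph{dependent} structures
become important and tractable as well.\\
\mbox{}\hfill V.~Liebscher \cite[Sect.~1]{Li}}

\medskip

Arveson \cite{Ar} attached a product system to every $E_0$-semigroup,
and Powers \cite{Po87}, \cite{Po99} found the first examples of types
$III$ and $II$. Tsirelson \cite{Ts03} showed that there are continuum
many of type $II_0$, symmetric as well as asymmetric, and continuum
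many of type $III$. For type $II_0$ he uses a hypoelliptic diffusion
and its polar sets. For type $III$ he uses equivalence of Gaussian
measures, the spectral theory of off-white noises, and Fourier
estimates. Zeros of Bessel processes \cite{Ts00} give a shorter route
to a continuum of type $II_0$, but the asymmetric examples of that
paper have inequivalent units. The type $III$ families of Bhat and
Srinivasan \cite{BS} and Izumi and Srinivasan \cite{IS} develop the
Gaussian method. Liebscher \cite[Note~4.4]{Li} suggested reaching type
$III$ through infinite products of random sets. Floricel \cite{Fl}
recently did so, with factors of type $II_0$ and Hellinger estimates
for Brownian zeros; this is the closest precedent for our Sect.~4.

Main result: Each of the types $II_0$ and $III$ contains a continuum
of isomorphism classes of symmetric systems, and a continuum of
asymmetric ones (Theorem \ref{main}). This covers all the main results
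of \cite{Ts03}, and adds the two refinements for type $III$.

Borrowed ingredients: The passage from random sets to product systems
(Sect.~1) is due to Vershik, Warren and Tsirelson \cite{TV},
\cite{Ts00}, and was systematized in \cite{Li}, \cite{Fl}. The Poisson
property of decomposable vectors, its use for type $II_0$, and the
invariant (Sect.~2) come from \cite[Sect.~2, 5]{Ts03}. Base expansions
that amplify a discrepancy between sums and differences are a standard
device of additive combinatorics; see \cite{Ru}, \cite{Na}. Whatever
we need of all this is proved below.

Simplifications: The diffusion gives way to a branching random walk,
which factorizes because each particle has its own uniform displacement
(Sect.~3). The Gaussian theory gives way to the remark that a Poisson
variable is even and nonzero with probability at most $1/2$ (Sect.~4).
Finally, no separate classification is needed for type $III$.
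Tensoring with one fixed unitless system leaves our test for
non-isomorphism intact (Sect.~5), so a single calculation settles all
four cases (Sect.~6).

\section{Factorizing families}

A \emph{product system} \cite{Ar} is a family $(H_t)_{t>0}$ of Hilbert
spaces, Borel isomorphic to the trivial family
$(0,\infty)\times\ell_2$, with an associative Borel multiplication such
that $f\ot g\mapsto fg$ extends to a unitary operator
$H_s\ot H_t\to H_{s+t}$. Reversing the order of multiplication gives
the \emph{opposite} system. A system is \emph{symmetric} if it is
isomorphic to its opposite, and \emph{asymmetric} otherwise.

Denote by $\cC$ the Polish space of compact subsets of $\R$, with the
Hausdorff metric and with $\emptyset$ as an isolated point. Given a
finite or countable set $J$ of \emph{colours}, a \emph{configuration}
is an element $C=(C_m)_{m\in J}$ of $\cC^J$. Unions, translations and
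reflections act on each colour separately. Let $X_t$ be the set of
configurations with all $C_m\subset(0,t)$. The map
\[
 (C,C')\mapsto C\cup(s+C')
\]
is a Borel isomorphism of $X_s\times X_t$ onto the set of
configurations in $X_{s+t}$ that avoid the point $s$. We write
$\mu*\mu'$ for the image of $\mu\times\mu'$ under this map, and $\sim$
for mutual absolute continuity.

\begin{definition}\label{fam}
Finite measures $\mu_t$ on $X_t$, $t>0$, form a \emph{factorizing
family} if

(a) $\mu_{s+t}\sim\mu_s*\mu_t$ for all $s,t$;

(b) $t\mapsto\mu_t(B)$ is a Borel function for each Borel set
$B\subset\cC^J$;

(c) $\dim L_2(\mu_t)>1$ for all $t$.
\end{definition}

By (a), any given point is avoided by almost all configurations.

\begin{lemma}\label{system}
For a factorizing family, the spaces $H_t=L_2(\mu_t)$ form a product
system under the multiplication
\[
 (fg)\bigl(C\cup(s+C')\bigr)
 =f(C)\,g(C')\,\rho_{s,t}^{1/2}\bigl(C\cup(s+C')\bigr),
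 \qquad \rho_{s,t}=\frac{d(\mu_s*\mu_t)}{d\mu_{s+t}}.
\]
\end{lemma}

\begin{proof}
Unitarity follows from (a). Both $(fg)h$ and $f(gh)$ equal
$f\ot g\ot h$ times the square root of
$d(\mu_r*\mu_s*\mu_t)/d\mu_{r+s+t}$, whence associativity. By (c),
$\dim H_t=(\dim H_{t/n})^n\ge2^n$ for every $n$.

Take a refining sequence of finite partitions of $\cC^J$ that generates
the Borel sets. Indicators of the cells are total in every $H_t$, and
their inner products are Borel in $t$. The Gram--Schmidt procedure
therefore identifies $(H_t)$ with $(0,\infty)\times\ell_2$. If $B_n(C)$
is the cell of the $n$-th partition that contains $C$, then, by
martingale convergence,
\[
 \limsup_n\frac{(\mu_s*\mu_t)(B_n(C))}{\mu_{s+t}(B_n(C))}
 \qquad(\text{with } 0/0=0)
\]
is a version of $\rho_{s,t}(C)$, jointly Borel in $(s,t,C)$. Hence the
matrix elements $\ip{\One_B\One_{B'}}{\One_{B''}}$ of the
multiplication $H_s\ot H_t\to H_{s+t}$ are Borel in $(s,t)$, and the
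multiplication is Borel.
\end{proof}

Three properties can be read off from the formula for $fg$. First,
\begin{equation}\label{square}
 |fg|^2\mu_{s+t}=(|f|^2\mu_s)*(|g|^2\mu_t).
\end{equation}
Second, the product $\mu_t\times\mu'_t$ of two factorizing families
with disjoint sets of colours is a factorizing family, and gives the
tensor product of the two systems. Third, suppose that each $\mu'_t$ is
equivalent to the image of $\mu_t$ under the reflection $C\mapsto t-C$.
Then reflection, followed by multiplication by the square root of the
density, is an isomorphism from the opposite of $(L_2(\mu_t))$ onto
$(L_2(\mu'_t))$. It is Borel by the argument just given.

\section{Two invariants}

The first invariant is the type. A \emph{unit} is a Borel section
$u_t\in H_t\setminus\{0\}$ with $u_su_t=u_{s+t}$. A system is of
\emph{type $III$} if it has no units. It is of \emph{type $II_0$} if it
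has a unit $u$, and every other unit is proportional to $u_t$ at each
$t$. A vector $\psi\in H_t\setminus\{0\}$ is \emph{decomposable} if for
each $s\in(0,t)$ it is the product of a vector of $H_s$ and a vector of
$H_{t-s}$. Values of units are decomposable, so it will suffice to find
all decomposable vectors.

\begin{lemma}\label{poisson}
Let $(\mu_t)$ be a factorizing family and $\psi\in L_2(\mu_t)$ a
decomposable vector of norm $1$. Under the probability measure
$\nu=|\psi|^2\mu_t$, the number $|C_m|$ of points of each colour $m$ is
finite and has a Poisson distribution (possibly of mean $0$).
\end{lemma}

\begin{proof}
Cut $(0,t)$ into $2^n$ equal cells, and let $p_{n,i}$ be the
probability that $C_m$ meets the $i$-th cell. By \eqref{square}, the
parts of $C$ to the left and to the right of any given point are
independent. Hence these $2^n$ events are independent.

We have $\max_ip_{n,i}\to0$. Otherwise some sequence of cells, each met
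with probability at least $\eps>0$, converges to a point $x$. With
probability at least $\eps$ the closed set $C_m$ meets infinitely many
of them, and so contains $x$, which is impossible.

Consequently $\nu\{C_m=\emptyset\}=\prod_i(1-p_{n,i})$ is positive, say
$e^{-\la}$, and $\sum_ip_{n,i}\to\la$. By the Poisson limit theorem,
the number of occupied cells converges in distribution to the Poisson
law of mean $\la$. This number also increases to $|C_m|$.
\end{proof}

For the second invariant, call $E\subset(0,1)$ \emph{elementary} if it
is a finite union of intervals. In any product system, cutting $(0,1)$
at the endpoints of $E$ writes $H_1$ as a finite tensor product.
Collecting the factors that lie inside and outside $E$, we get
\[
 H_1=H_E\ot H_{(0,1)\setminus E},\qquad
 \A_E=\B(H_E)\ot\One\subset\B(H_1).
\]
For a system given by a factorizing family, $\A_E$ contains the
multiplication by any bounded Borel function that depends only on the
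part of $C$ in $E$.

\begin{definition}
A sequence $(E_n)$ of elementary sets is \emph{infinitesimal} for a
product system if, whenever $a_n\in\A_{E_n}$ and $\|a_n\|\le1$, all
weak limit points of $(a_n)$ are scalar operators.\footnote{%
 By weak compactness of the unit ball, this is equivalent to the
 definition in \cite[Sect.~2]{Ts03}. The equivalence is not needed
 here.}
\end{definition}

An isomorphism of product systems respects these tensor decompositions,
and so carries $\A_E$ onto $\A_E$ for every $E$. Thus \emph{isomorphic
systems have the same infinitesimal sequences.}

\section{Branching, and type $II_0$}

For a set $S$ of integers, let
\[
 [S]_n=\{d_0+10d_1+\dots+10^{n-1}d_{n-1}:d_0,\dots,d_{n-1}\in S\}.
\]
The parameter of our construction is a sequence $D=(D_n)_{n\ge1}$ of
three-element subsets of $\{-3,\dots,3\}$. The set $A_n=[D_n]_n$
consists of $3^n$ integers of modulus less than $10^n/3$. The following
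numbers do not depend on $D$:
\[
 N_n=|A_1|\cdots|A_{n-1}|=3^{n(n-1)/2},\qquad
 M_n=n\,6^{n+1}N_n,\qquad
 \de_n=\frac1{M_1\cdots M_n},
\]
with $\de_0=1$. Until Sect.~6, all that matters about $M_n$ is that it
is large: $M_n\ge2\cdot18^n$, since $N_n\ge3^{n-1}$.

A particle of generation $n$ located at $x$ has one child, of
generation $n+1$, at each of the points
\[
 x+\de_n(a+u_a),\qquad a\in A_n.
\]
All the variables $u_a$, for all particles, are independent and uniform
on $[-\frac12,\frac12]$. The distance from parent to child is at most
$\de_n(10^n/3+\frac12)\le(\de_{n-1}-\de_n)/2$. Therefore the successive
generations descending from one particle of generation $n$, placed at
$0$, converge in $\cC$ to a nonempty random set
\begin{equation}\label{small}
 K_n\subset[-\de_{n-1}/2,\ \de_{n-1}/2].
\end{equation}
Applying \eqref{small} to the children, we see that
\begin{equation}\label{shape}
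 K_n\subset\de_n\bigl(A_n+[-1,1]\bigr),\quad\text{and $K_n$ meets
 $\de_n[a-1,a+1]$ for each $a\in A_n$.}
\end{equation}
Each $K_j$ has Lebesgue measure zero. Indeed, for $n>j$ it is covered
by at most $N_n$ intervals of length $\de_{n-1}$, and
$N_n\de_{n-1}=\prod_{i<n}3^i/M_i\to0$.

Now start with $k\ge0$ particles of generation $j$, located at
$x=(x_1,\dots,x_k)$. Let $P_{j,x}$ be the law of the limit set $C$, the
union of $k$ independent sets distributed as $x_i+K_j$. The following
description of $C$, immediate from the branching rule, drives
everything. For each $n>j$,
\begin{equation}\label{pieces}
 C=\bigcup_{i=1}^l\bigl(y_i+K_n^{(i)}\bigr),\qquad l=kN_n/N_j,
\end{equation}
where the $y_i$ are the positions of generation $n$. Given all earlier
generations, the $y_i$ and the $K_n^{(i)}$ are independent, each $y_i$
is uniform on an interval of length $\de_{n-1}$, and each $K_n^{(i)}$
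is distributed as $K_n$. We call the sets $y_i+K_n^{(i)}$ the
\emph{$n$-pieces}.

Define translation invariant measures on $\cC$ by
\[
 \La_{j,k}=\int_{\R^k}P_{j,x}\,dx,\qquad
 \La=\sum_{j\ge1}\sum_{k\ge0}\frac{2^{-j}}{k!}\,\La_{j,k},
\]
where $\La_{j,0}$ is the unit mass at $\emptyset$. Let $\mu^D_t$ be the
restriction of $\La$ to $X_t$. Here there is a single colour, which we
label $0$.

\begin{lemma}
The measures $\mu_t^D$ form a factorizing family.
\end{lemma}

\begin{proof}
We drop the index $D$. For $K\ne\emptyset$, the set
$\{x:x+K\subset(0,t)\}$ has measure at most $t$. So
$\La_{j,k}(X_t)\le t^k$, and $\mu_t$ is finite. Condition \ref{fam}(b)
holds since $\mu_t(B)$ increases in $t$. Condition \ref{fam}(c) holds
since $\mu_t\{\emptyset\}=1$, while $\La_{j,1}(X_t)>0$ when
$\de_{j-1}<t$.

The vector $(y_1,\dots,y_l)$ in \eqref{pieces} has a density. Hence
$\La_{j,k}\ll\La_{n,l}$. Given two measures $\La_{j,k}$ and
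$\La_{j',k'}$, take $n>j,j'$. Their product is absolutely continuous
with respect to some $\La_{n,l}\times\La_{n,l'}$, and the image of the
latter under union is $\La_{n,l+l'}$. So the image of $\La\times\La$
under union is absolutely continuous with respect to $\La$. By
translation invariance, $\mu_s*\mu_t\ll\mu_{s+t}$.

Conversely, let $B\subset X_{s+t}$ satisfy $(\mu_s*\mu_t)(B)=0$. It
suffices to show that $P_{j,x}(B)=0$ for all $j,x$. For $n>j$ and
$I\subset\{1,\dots,l\}$, let $C'$ be the union of the $n$-pieces
indexed by $I$, and $C''$ the union of the others. Since
$(y_1,\dots,y_l)$ has a density, the law of $(C',C'')$ is absolutely
continuous with respect to $\La_{n,|I|}\times\La_{n,l-|I|}$, hence to
$\La\times\La$. So the event
\[
 C'\subset(0,s),\qquad C''\subset(s,s+t),\qquad C'\cup C''\in B
\]
has probability zero. These countably many events cover almost all of
$\{C\in B\}$. Indeed, $s\notin C$ almost surely, because each $y_i$ has
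a density and $K_n^{(i)}$ is Lebesgue null. Once $\de_{n-1}$ is smaller
than the distance from $s$ to $C$, each $n$-piece lies entirely on one
side of $s$.
\end{proof}

Denote the resulting product system by $H^D$, and put $-D=(-D_n)_n$.

\begin{lemma}\label{two}
The system $H^D$ is of type $II_0$, and its opposite is isomorphic to
$H^{-D}$.
\end{lemma}

\begin{proof}
The $l$ points $y_i+\min K_n^{(i)}$ of $C$ are almost surely distinct,
and $l\to\infty$ as $n\to\infty$ unless $k=0$. So $\La$-almost every
set is empty or infinite. By Lemma \ref{poisson}, a decomposable vector
is concentrated on finite sets, and is therefore a multiple of
$\One_{\{\emptyset\}}$. The vectors $\One_{\{\emptyset\}}\in H_t^D$ do
form a unit, since $\mu_t^D\{\emptyset\}=1$.

Replacing $D$ by $-D$ turns the law of $K_j$ into that of $-K_j$. Hence
the reflection $C\mapsto t-C$ sends $\mu_t^D$ to $\mu_t^{-D}$.
\end{proof}

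\section{Parity, and type $III$}

For $m=1,2,\dots$ consider the Markov chain on $\{0,1\}$ that starts at
$0$, jumps from $0$ to $1$ at rate $m$, and jumps back at rate $m^3$.
Let $\pi^m_t$ be the law of its set of jump times in $(0,t)$. On the
$k$-point sets, $\pi_t^m$ has the strictly positive Lebesgue density
\begin{equation}\label{density}
 m^{\lceil k/2\rceil}\,m^{3\lfloor k/2\rfloor}
 \exp\bigl(-m(t-\tau)-m^3\tau\bigr),
\end{equation}
where $\tau$ is the time spent in state $1$. The number of jumps is odd
exactly when the chain ends in state $1$, so
\begin{equation}\label{odd}
 \pi_t^m\{|C|\text{ is odd}\}
 =\frac{m\,(1-e^{-(m+m^3)t})}{m+m^3}\le\frac1{m^2},\qquad
 \pi_t^m\{\emptyset\}=e^{-mt}.
\end{equation}

We multiply these measures together with the help of an easy special
case of Kakutani's theorem \cite{Ka}.

\begin{lemma}\label{product}
Let $P_m\sim Q_m$ be probability measures whose restrictions to a set
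$Y_m$ coincide, and let $\sum_m(1-P_m(Y_m))<\infty$. Then
$\prod_mP_m\sim\prod_mQ_m$.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, both products are concentrated on the
union over $k$ of the sets
$\{\omega:\omega_m\in Y_m\text{ for all }m>k\}$. On the $k$-th set they
are $P_1\times\dots\times P_k\times R$ and
$Q_1\times\dots\times Q_k\times R$, with the same measure $R$.
\end{proof}

\begin{lemma}\label{chains}
For every nonempty set $J\subset\{1,2,\dots\}$ of colours, the measures
$\prod_{m\in J}\pi_t^m$ form a factorizing family. Each of them is
equivalent to its image under the reflection $C\mapsto t-C$.
\end{lemma}

\begin{proof}
Conditions \ref{fam}(b,c) are clear. The measures $\pi^m_{s+t}$ and
$\pi^m_s*\pi^m_t$ are equivalent, both having positive densities. By
the Markov property, they coincide on the event that $|C\cap(0,s)|$ is
even. Now \ref{fam}(a) follows from \eqref{odd} and Lemma
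\ref{product}.

Likewise, $\pi_t^m$ is equivalent to its reflection. The two coincide
on sets of even size, because for such sets reflection does not change
$\tau$ in \eqref{density}. Apply Lemma \ref{product} again.
\end{proof}

Let $G^D$ be the product system of the factorizing family
$\mu_t^D\times\pi_t^1\times\pi_t^2\times\cdots$, with colours
$0,1,2,\dots$

\begin{lemma}\label{three}
The system $G^D$ is of type $III$, and its opposite is isomorphic to
$G^{-D}$.
\end{lemma}

\begin{proof}
Suppose that $\psi\in G^D_t$ is decomposable and of norm $1$, and let
$\nu$ be its measure as in Lemma \ref{poisson}. By \eqref{odd} and
absolute continuity,
\[
 \nu\{|C_m|\text{ is even and nonzero}\}\to1\quad\text{as }m\to\infty.
\]
But $|C_m|$ is a Poisson variable under $\nu$, of mean $\la_m$ say, and
this probability equals
\[
 e^{-\la_m}(\cosh\la_m-1)=\tfrac12(1-e^{-\la_m})^2\le\tfrac12.
\]
So there are no decomposable vectors. The claim about the opposite
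follows from Lemmas \ref{two} and \ref{chains}.
\end{proof}

\section{The invariant via hitting}

One criterion, involving colour $0$ only, serves for both types.

\begin{lemma}\label{hit}
Let $E_n$ be elementary sets whose Lebesgue measures $\mes E_n$ tend to
$0$.

(a) If $\mu^D_1\{C:C\cap E_n\ne\emptyset\}\to0$, then $(E_n)$ is
infinitesimal for both $H^D$ and $G^D$.

(b) If $\mu^D_1\{C:C\ne\emptyset,\ C\cap E_n=\emptyset\}\to0$, then
$(E_n)$ is infinitesimal for neither.
\end{lemma}

\begin{proof}
(b) Multiplication by the indicator of $\{C_0\cap E_n\ne\emptyset\}$
belongs to $\A_{E_n}$. It converges strongly to multiplication by the
indicator of $\{C_0\ne\emptyset\}$, which is not a scalar operator.

(a) We treat $G^D$; for $H^D$, take $k=0$ below and omit the factor
$H''$. Let $a_n\in\A_{E_n}$, $\|a_n\|\le1$, and $a_n\to a$ weakly along
a subsequence. Fix $k$ and write $G^D=H'\ot H''$, where $H'$ carries
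the colours $0,\dots,k$ and $H''$ the remaining ones. Let
$\Om\in H''_1$ be the constant function $1$.

Denote by $v_n$ the projection on $H'_1$ that multiplies by the
indicator of the event that $C_0,\dots,C_k$ all miss $E_n$. Then
$v_n\to\One$ strongly. For colour $0$ this is the hypothesis, and the
$m$-th chain jumps during $E_n$ with probability at most $m^3\mes E_n$.

In the decomposition $H'_1=H'_{E_n}\ot H'_{(0,1)\setminus E_n}$, the
range of $v_n$ is $e_n\ot H'_{(0,1)\setminus E_n}$, where $e_n$ is the
normalized indicator of the empty configuration. The operator $a_n$
acts trivially on the factor $H'_{(0,1)\setminus E_n}$, that is, it
comes from an operator $\tilde a_n$ on $H'_{E_n}\ot H''_1$. Put
$c_n=\ip{\tilde a_n(e_n\ot\Om)}{e_n\ot\Om}$. Then $|c_n|\le1$, and
\[
 \ip{a_n(v_n\xi\ot\Om)}{v_n\eta\ot\Om}=c_n\ip{v_n\xi}{v_n\eta}
 \quad\text{for all }\xi,\eta\in H'_1.
\]
Pass to the limit along a further subsequence on which $c_n$ converges.
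We find that the compression of $a$ to $H'_1\ot\Om$ is a scalar. This
subspace consists of the functions of $C_0,\dots,C_k$. As $k$ grows,
these subspaces increase to a dense union, so $a$ is a scalar.
\end{proof}

\section{Six sums, seven differences}

Let $T=\{0,1,3\}$. We test all our systems against the same sets,
\[
 F_n=\de_n\bigl([T]_n+(-2,2)+M_n\Z\bigr),\qquad E_n=F_n\cap(0,1).
\]
The set $F_n$ has period $M_n\de_n=\de_{n-1}$. Since $1/\de_{n-1}$ is
an integer, $\mes E_n\le4\cdot3^n/M_n\to0$.

\begin{lemma}\label{count}
Let $S\subset\N=\{1,2,\dots\}$ be infinite.

(a) If $|T-D_n|=6$ for all $n\in S$, then $(E_n)_{n\in S}$ is
infinitesimal for both $H^D$ and $G^D$.

(b) If $|T-D_n|=7$ for all $n\in S$, then it is infinitesimal for
neither.
\end{lemma}

\begin{proof}
Put $w=|T-D_n|$ and $Z_n=[T]_n-A_n=[T-D_n]_n$. The digits $T-D_n$ lie
in $\{-3,\dots,6\}$, and so are distinct modulo $10$. Hence $Z_n$ has
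exactly $w^n$ elements. They differ by less than $10^n<M_n$, and so are
distinct modulo $M_n$. By \eqref{shape},
\[
 \de_n\bigl(Z_n+(-1,1)+M_n\Z\bigr)\subset F_n-K_n\subset
 \de_n\bigl(Z_n+(-3,3)+M_n\Z\bigr).
\]
Let $y$ be independent of $K_n$ and uniform on an interval of length
$\de_{n-1}$, that is, on a full period. The probability $q_n$ that
$y+K_n$ meets $F_n$ is the probability that $y\in F_n-K_n$. It does not
depend on the interval, and
\[
 w^n/M_n\le q_n\le6\,w^n/M_n.
\]
Recalling that $M_n=n\,6^{n+1}N_n$, we get
\[
 N_nq_n\le\frac1n\quad\text{if }w=6,\qquad\qquad
 N_nq_n\ge\frac{(7/6)^n}{6n}\quad\text{if }w=7.
\]
By \eqref{pieces}, for $x\in\R^k$ and $n>j$,
\[
 P_{j,x}\{C:C\cap F_n=\emptyset\}=(1-q_n)^{kN_n/N_j}.
\]
As $n\to\infty$ in $S$, this tends to $1$ in case (a). In case (b) it
tends to $0$, unless $k=0$, when $C$ is empty. The finite measure
$\mu^D_1$ is a mixture of the restrictions of the $P_{j,x}$ to $X_1$.
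So dominated convergence gives the hypothesis of Lemma \ref{hit}(a) or
\ref{hit}(b), respectively.
\end{proof}

Four sets of digits will be enough:
\[
\begin{array}{c|c|c}
 D_n & T-D_n & |T-D_n|\\ \hline
 \{-2,0,2\} & \{-2,-1,0,1,2,3,5\} & 7\\
 \{-1,0,1\} & \{-1,0,1,2,3,4\} & 6\\ \hline
 T & \{-3,-2,-1,0,1,2,3\} & 7\\
 -T & \{0,1,2,3,4,6\} & 6
\end{array}
\]

\begin{theorem}\label{main}
Among product systems of type $II_0$ there are continuum many pairwise
non-isomorphic symmetric ones, and continuum many pairwise
non-isomorphic asymmetric ones. The same is true for type $III$.
\end{theorem}

\begin{proof}
Fix either the upper or the lower pair of rows of the table. For
$S\subset\N$, define $D(S)$ by using the first row of the pair when
$n\in S$, and the second row otherwise. Let $W^S$ stand for $H^{D(S)}$
if type $II_0$ is wanted, and for $G^{D(S)}$ if type $III$ is wanted.
These systems have the required type by Lemmas \ref{two} and
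\ref{three}.

If $S\setminus S'$ is infinite, then by Lemma \ref{count} the sequence
$(E_n)_{n\in S\setminus S'}$ is infinitesimal for $W^{S'}$ but not for
$W^S$. Thus $W^S$ and $W^{S'}$ can be isomorphic only if $S$ and $S'$
differ by a finite set. Each isomorphism class therefore accounts for
only countably many sets $S$, and there is a continuum of classes.

For the upper pair, $-D(S)=D(S)$, so every $W^S$ is symmetric by Lemmas
\ref{two} and \ref{three}. For the lower pair,
$-D(S)=D(\N\setminus S)$, so the opposite of $W^S$ is isomorphic to
$W^{\N\setminus S}$. The sets $S$ and $\N\setminus S$ differ at every
$n$, and so every $W^S$ is asymmetric.
\end{proof}

\begin{remark}
The proof applies word for word to real and to complex Hilbert spaces.
Measurability of isomorphisms was not used in telling the systems
apart.
\end{remark}

\end{document}
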